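\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand*{\dif}{\mathop{}\!\mathrm{d}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{The singularity type of K\"ahler-Ricci flow on Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a smooth Fano threefold admits a non-Einstein K\"ahler-Ricci soliton if and only if its Futaki invariant is nonzero. The new cases are the threefold No.~3.16 and the special member of family No.~2.26. We deduce a necessary and sufficient condition, valid in all 105 families, for the K\"ahler-Ricci flow to be of type II. In particular, the flow on a K-unstable Fano threefold is of type II exactly when the Futaki invariant vanishes, and No.~2.23 is the only family on all of whose members the flow is of type II.
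\end{abstract}

\maketitle

\section{Introduction}

Since Hamilton's work \cite{Ham}, Ricci flow has been one of the main tools for producing canonical metrics. On a Fano manifold $X$ it is usually studied in the normalized form
\begin{equation}\label{eq:KRF}
\frac{\partial\omega(t)}{\partial t}=-\Ric(\omega(t))+\omega(t),\qquad \omega(0)\in 2\pi c_1(X).
\end{equation}
The solution exists for all time \cite{Cao}. The self-similar solutions are the K\"ahler-Ricci solitons, which satisfy $\Ric(\omega)-\omega=L_\xi\omega$ for a holomorphic vector field $\xi$. If $X$ carries a soliton, then the flow converges to it smoothly, modulo automorphisms \cite{TZ07,TZZZ,DS}.

For arbitrary $X$ the limit is described by the Hamilton-Tian conjecture \cite{Tian97}, proved in \cite{TZh,Bam,CW,WZ21}: the flow converges in the Gromov-Hausdorff sense to a soliton on a $\mathbb{Q}$-Fano variety $X_\infty$. This variety is reached from $X$ by two successive isotrivial degenerations and does not depend on $\omega(0)$. When $X$ is K-semistable, it is the K-polystable degeneration of $X$ \cite{CSW,HL24,BLXZ}.

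The flow is of \emph{type I} if its curvature stays bounded, which is equivalent to the smoothness of $X_\infty$, and of \emph{type II} otherwise. The first examples of type II were group compactifications \cite{LTZ}. Miao and Tian \cite{MT} then found examples in the lowest possible dimension: the flow is of type II on every Fano threefold in family No.~2.23 of the Mori-Mukai list. They asked for the limits, which were later computed by Miao and Wang \cite{MW24}, and they asked whether these are the only threefold examples.

This paper addresses the second question. All Fano threefolds below are smooth. By \cite{Fuj,ACC}, exactly 27 of the 105 families have no K\"ahler-Einstein member. They are No.~2.23, No.~2.26 and the 25 families
\begin{equation}\label{eq:list}
\begin{gathered}
2.28,\ 2.30,\ 2.31,\ 2.33,\ 2.35,\ 2.36,\ 3.14,\ 3.16,\ 3.18,\ 3.21,\ 3.22,\ 3.23,\ 3.24,\\
3.26,\ 3.28,\ 3.29,\ 3.30,\ 3.31,\ 4.5,\ 4.8,\ 4.9,\ 4.10,\ 4.11,\ 4.12,\ 5.2.
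\end{gathered}
\end{equation}
Family No.~2.26 consists of the blow-ups of the quintic del Pezzo threefold $V_5$ along a line. It has two members: the general one $X^a$, for which the line has trivial normal bundle, and the special one $X^b$, for which the normal bundle is $\mathcal{O}(1)\oplus\mathcal{O}(-1)$. Our main theorem covers all 105 families.

\begin{theorem}\label{thm:main}
The flow \eqref{eq:KRF} on a Fano threefold $X$ is of type II if and only if none of the following holds:
\begin{enumerate}
\item $X$ is K\"ahler-Einstein;
\item $X$ belongs to one of the families \eqref{eq:list}, or $X\cong X^b$;
\item $X$ belongs to one of the families 1.10, 2.20, 2.21, 2.22, 2.24, 3.5, 3.8, 3.10, 3.12, 3.13, 4.13 and has a test configuration whose central fiber is smooth and K\"ahler-Einstein.
\end{enumerate}
In particular:
\begin{itemize}
\item[(a)] if $X$ is K-unstable, the flow is of type II if and only if the Futaki invariant of $X$ vanishes;
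\item[(b)] in the 27 families with no K\"ahler-Einstein member, the flow is of type II exactly on the members of No.~2.23 and on $X^a$;
\item[(c)] No.~2.23 is the only family in which the flow is of type II on every member, and Nos.~2.23 and 2.26 are the only families in which it is of type II on the general member.
\end{itemize}
\end{theorem}

The assertion about $X^a$ is a quick consequence of its K-semistability, proved in \cite{ACC}. The substance of Theorem \ref{thm:main} lies in the following classification of solitons, from which it will be derived.

\begin{theorem}\label{thm:soliton}
For a Fano threefold $X$, the following are equivalent:
\begin{itemize}
\item[(i)] $X$ admits a K\"ahler-Ricci soliton which is not K\"ahler-Einstein;
\item[(ii)] the Futaki invariant of $X$ is nonzero;
\item[(iii)] $X$ belongs to one of the families \eqref{eq:list}, or $X\cong X^b$.
\end{itemize}
\end{theorem}

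Solitons were known to exist in 24 of the families \eqref{eq:list}. The thirteen toric ones are covered by Wang and Zhu \cite{WZ04}. Ilten and S\"u\ss\ \cite{IS} treated Nos.~3.21 and 4.5,\footnote{Theorem 6.2 of \cite{IS} also lists a threefold labelled $3.8^*$ with an action of a two-dimensional torus. By the later classification \cite{CPS}, no smooth member of family No.~3.8 has such an action.} Cable and S\"u\ss\ \cite{CS} treated Nos.~2.30, 2.31, 3.18, 3.22, 3.23, 3.24 and 4.8, and Miao and Wang \cite{MW23} treated all members of Nos.~2.28 and 3.14. We settle the two remaining threefolds, No.~3.16 and $X^b$, whose maximal tori are one-dimensional. More generally, we produce weighted solitons for every weight with vanishing weighted Futaki invariant on No.~3.16 (Theorem \ref{thm:316}), and for every such non-increasing weight on $X^b$ (Theorem \ref{thm:226}). Earlier examples where existence does or does not depend on the weight can be found in \cite{Wang,Del}.

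We follow \cite{MW23,Wang} in passing to the quotient by the torus and applying a weighted form of the Abban-Zhuang estimate \cite{AZ}. For our two threefolds the central quotient is a singular del Pezzo surface, and the estimate there has no room to spare. We control the other quotients by bounding barycenters of Okounkov polygons with affine functions of the moment map. As a result, the soliton vector field never has to be computed.

Theorem \ref{thm:main} does not decide which members of the other 78 families are K\"ahler-Einstein, so the following question remains open.

\begin{question}
Are $X^a$ and the members of No.~2.23 the only Fano threefolds with a flow of type II? By Theorem \ref{thm:main}, this holds if and only if every member of the other 78 families is K-semistable and has a smooth K-polystable degeneration.
\end{question}

\section{Reduction to a quotient surface}\label{sec:red}

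We write $a_+=\max\{a,0\}$. Both of our threefolds will be shown to have the following structure.
\begin{itemize}
\item[(S1)] $(-K_X)^3=34$, and $\mathbb{T}=\mathbb{C}^*$ acts on $X$. There is an invariant open set $U\cong\mathbb{A}^3$ on which the action is linear with weights $(1,1,d-2)$, where $d\in\{3,4\}$. Put $P=\PP(1,1,d-2)$.
\item[(S2)] $\pi\colon Y\to P$ is a blow-up with weights $(1,d-1)$ at finitely many smooth points $P_i$. Its exceptional curves are $F_i$, and $F=\sum F_i$.
\item[(S3)] $-K_X$ is generated by global sections whose restrictions to $U$ are homogeneous polynomials $\varphi$ with $\ord_{F_i}\varphi\geq\deg\varphi-1$ for all $i$.
\end{itemize}
Here $-K_U$ is trivialized by the coordinate frame. For $k\in\mathbb{R}$ put
$$M_k=\pi^*\mathcal{O}_P(k)-(k-1)F,\qquad\text{so that } M_d=-K_Y.$$
For rational $k$, we let $|M_k|$ denote the set of effective $\mathbb{Q}$-divisors in this class.

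\subsection{Solitons can be detected on the surface}
Let $R_{m,l}\subset H^0(X,-mK_X)$ be the space of sections that are homogeneous of degree $l$ on $U$. The function $\varphi\mapsto\ord_{F_i}\varphi-\deg\varphi$ on homogeneous polynomials extends to a $\mathbb{T}$-invariant valuation of $\mathbb{C}(X)$. One of the sections in (S3) generates $-K_X$ at its center, so this valuation is at least $-m$ on $H^0(X,-mK_X)$. Hence $R_{m,l}\subset H^0(Y,mM_{l/m})$, and therefore
\begin{equation}\label{eq:vol}
\int\tfrac12\vol(M_k)\dif k\ \geq\ \tfrac16(-K_X)^3=\tfrac{17}{3}.
\end{equation}
Lemmas \ref{lem:316poly} and \ref{lem:226poly} will show that equality holds. So the inclusions have total codimension $o(m^3)$, and $\frac12\vol(M_k)\dif k$ is the Duistermaat-Heckman measure of $X$. The canonically normalized moment map is $k-d$.

A \emph{weight} is a smooth positive function $g$ on the support of this measure. We put
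$$\av{\phi}=\frac{\int\phi(k)\,g(k)\vol(M_k)\dif k}{\int g(k)\vol(M_k)\dif k},$$
and we call $g$ \emph{admissible} if $\av{k}=d$, that is, if its weighted Futaki invariant vanishes on $\mathbb{T}$. A \emph{$g$-soliton} is an invariant metric $\omega\in2\pi c_1(X)$ with $\Ric(\omega)-\omega=\sqrt{-1}\partial\bar\partial\log g$, where $g$ is composed with the moment map. There is a unique $\lambda\in\mathbb{R}$ for which $e^{-\lambda k}$ is admissible, and for this weight a $g$-soliton is a K\"ahler-Ricci soliton \cite{TZ02}. From now on $g$ is admissible.

For a divisorial valuation $w$ on $Y$, let $S(M_k;w)$ be the usual expected vanishing order. Put
$$S_Y(w)=\av{S(M_k;w)},\qquad S_P(w)=S_Y(w)+(d-1)w(F).$$
The log discrepancies satisfy $A_P(w)=A_Y(w)+(d-1)w(F)$, so we may define
$$\beta(w)=A_Y(w)-S_Y(w)=A_P(w)-S_P(w).$$
Since $(Y,F)$ is log canonical, $A_Y\leq A_P\leq dA_Y$. We call a point $q$ of $P$ or $Y$ \emph{good} if there is $\varepsilon>0$ such that $\beta(w)\geq\varepsilon A_Y(w)$ for all $w$ whose center contains $q$. Note that a curve $C$ through a good point satisfies $S_Y(C):=S_Y(\ord_C)<1$.

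\begin{lemma}\label{lem:criterion}
If all points of $Y$ are good, with a common $\varepsilon$, then $X$ admits a $g$-soliton.
\end{lemma}
\begin{proof}
We use the theorem of Han and Li \cite[Theorem 1.7]{HL23}, in the valuative form of \cite[Section 5]{HL23}. It provides a $g$-soliton as soon as $g$ is admissible and there is $c<1$ with the following property: every $\mathbb{T}$-invariant divisorial valuation $v$ on $X$ has a twist $v_\rho$ with $S_g(v_\rho)\leq cA_X(v_\rho)$. Here $S_g$ is the $g$-weighted expected vanishing order, and $v_\rho(\varphi)=v(\varphi)+\rho\deg\varphi$ for homogeneous $\varphi$.

Choose $\rho$ so that the minimum of $v_\rho$ on the three coordinates of $U$ is $0$, attained at a coordinate $x_i$. Then $v_\rho$ is centered on $U\cap\{x_i\neq0\}$. Let $w$ be its restriction to $\mathbb{C}(P)$. If $w$ is trivial, so is $v_\rho$. Otherwise $w$ is divisorial, and $v_\rho(\varphi)=w(\operatorname{div}\varphi)$ for homogeneous $\varphi$. The map $\mathbb{T}\times\{x_i=1\}\to U$ is \'etale and $\{x_i=1\}\to P$ is \'etale in codimension one, so $A_X(v_\rho)=A_P(w)$. Equality in \eqref{eq:vol} gives
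$$S_g(v_\rho)=\av{S(M_k;w)+(k-1)w(F)}=S_P(w).$$
Thus $c=1-\varepsilon/d$ works.
\end{proof}

\subsection{Good points can be detected by flags}
Let $Z$ be $P$ or $Y$. When $Z=P$, we push members of $|M_k|$ forward to $P$. A \emph{flag} over $Z$ consists of a smooth curve $C$ and a point $q\in C$. Here either $C\subset Z'=Z$, or $C$ is the exceptional curve of a blow-up $Z'\to Z$, and $(Z',C)$ is plt. Let $i_q$ be the order of the cyclic quotient singularity $(Z',q)$.

Write the pull-back of $D\in|M_k|$ to $Z'$ as $tC+D'$ with $C\not\subset D'$, and put $b=i_q(D'\cdot C)_q$. For big $M_k$, the closure of the set of all such $(t,b)$ is the Okounkov polygon $\Delta_k$. A bar will denote the mean over $\Delta_k$, so the barycenter is $(\bar t,\bar b)$. It extends continuously to real $k$, and $\av{\bar t}=S_Z(\ord_C)$.

The next lemma is the form of the weighted Abban-Zhuang estimate \cite{AZ,MW23} that we need.

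\begin{lemma}\label{lem:AZ}
If the center of $w$ on $Z'$ contains $q$, then
$$S_Z(w)\leq\max\left\{\frac{\av{\bar t}}{A_Z(C)},\ \av{\bar b}\right\}A_Z(w).$$
\end{lemma}
\begin{proof}
If $b>0$, the pair $(Z',C+D'/b)$ is log canonical at $q$ by inversion of adjunction. If $b=0$, then $q\notin D'$. In both cases
$$w(D)\leq t\,w(C)+b\,(A_{Z'}(w)-w(C)).$$
Average this over a basis of $H^0(Y,mM_k)$ compatible both with $w$ and with the lexicographic filtration by $(t,b)$. Let $m\to\infty$ and integrate in $k$. This gives
$$S_Z(w)\leq\av{\bar t}\,w(C)+\av{\bar b}\,(A_{Z'}(w)-w(C)).$$
It remains to note that $A_Z(w)=A_Z(C)w(C)+(A_{Z'}(w)-w(C))$.
\end{proof}

We recall the shape of $\Delta_k$ from \cite[Theorem 6.4]{LM}. For given $(k,t)$, the divisors $D'|_C$ have a degree $e$ and an asymptotic fixed part $\sum n_p\,p$. When $Z=Y$, we have $e=(M_k-tC)\cdot C$, and the fixed part is the restriction to $C$ of the negative part of the Zariski decomposition of $M_k-tC$. Put $\ell=e-\sum n_p$. Then the fiber of $\Delta_k$ over $t$ is $i_q\cdot[n_q,n_q+\ell]$, and $\int\ell\dif t=\frac12\vol(M_k)$. In particular $\bar b=\bar\mu$, where
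\begin{equation}\label{eq:mid}
\mu=\frac{i_q}{2}\Big(e+n_q-\sum_{p\neq q}n_p\Big)
\end{equation}
is the midpoint of the fiber. We will use three simple facts.
\begin{itemize}
\item[(F1)] Let $Z=Y$ and let $B\neq C$ be a \emph{negative curve}, that is, an irreducible curve with $B^2<0$. Then its coefficient $\nu_B$ in the negative part of $M_k-tC$ is at least $\big((M_k-tC)\cdot B/B^2\big)_+$.
\item[(F2)] Suppose that lower bounds $n_p\geq n_p'\geq0$ satisfy $\iint(e-\sum n'_p)_+\dif t\dif k=\frac{17}3$, the integral being taken over a region that contains all possible $(k,t)$. Then \eqref{eq:vol} is an equality and $\sum n'_p\,p$ is the entire fixed part.
\item[(F3)] If a linear function has range $[m_0,m_1]$ on a plane convex body, then its mean is at most $(m_0+2m_1)/3$.
\end{itemize}

\begin{lemma}\label{lem:easy}
Let $C\subset Y$ and $q\in C$ be a flag such that $Y$ is smooth at $q$ and $S_Y(C)<1$. Then $q$ is good in each of the following cases.
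\begin{enumerate}
\item No negative curve other than $C$ passes through $q$, and $-K_Y\cdot C-S_Y(C)\,C^2<2$.
\item We have $C\not\subset F$ and $(F\cdot C)_q\leq1$, and $b\leq(6+d-k)/4$ on $\Delta_k$ for $k\geq1$. Moreover, for the largest value $k_{\max}$ of $k$, some member of $|M_{k_{\max}}|$ has no component other than $C$ through $q$.
\end{enumerate}
In case (1), the constant $\varepsilon$ depends only on the class of $C$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:AZ} it suffices to show $\av{\bar b}<1$. In case (1) we have $n_q=0$, so $2\av{\bar b}\leq\av{\bar e}=-K_Y\cdot C-S_Y(C)\,C^2$.

In case (2), take convex combinations of the given member and a general member of $|M_1|=\pi^*|\mathcal{O}_P(1)|$. They show that $\Delta_k$ meets $\{b=0\}$ for $k\geq1$. By (F3), $\bar b\leq1+(d-k)/6$ for $k\geq1$. For $0\leq k\leq 1$ we have $|M_k|=k|M_1|+(1-k)F$. So $\bar b$ is affine on $[0,1]$, with $\bar b(0)\leq1$, and the same bound holds strictly for $k<1$. Now use $\av{k}=d$.
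\end{proof}

In what follows, a curve on $P$ and its strict transforms are denoted by its equation.

\section{Family No.~3.16 of Fano threefolds}

The unique member $X$ of this family is obtained by blowing up a point $p\in\PP^3$ and then the strict transform of a twisted cubic through $p$. It has degree $34$. We take $p=(1:0:0:0)$ and the cubic $(1:\tau:\tau^2:\tau^3)$, and let $\mathbb{T}$ act with weights $(0,1,2,3)$. Put
$$u=y-x,\qquad s=y-r,\qquad z=xy+ru.$$
The map $(x,y,r)\mapsto(1:x:xy:xz)$ is the composition of a chart of each blow-up. It defines $U\cong\mathbb{A}^3\subset X$ with weights $(1,1,1)$, so $d=3$ and $P=\PP^2$.

The class $-K_X$ is the sum of three base point free classes. They are given by the planes, the planes through $p$, and the quadrics through the cubic. On $U$ their sections are spanned by
\begin{equation}\label{eq:316gen}
\{1,\,x,\,xy,\,xz\},\qquad\{1,\,y,\,z\},\qquad\{1,\,r,\,xs\}.
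\end{equation}
Let $Y\to\PP^2$ be the blow-up with weights $(1,2)$ at $P_1=(0:0:1)$, $P_2=(1:0:0)$ and $P_3=(0:1:0)$, where the coordinate of weight $2$ is $u$, $s$ and $x$ respectively. Write $(a;o_1,o_2,o_3)$ for $\pi^*\mathcal{O}(a)-\sum o_iF_i$. The intersection form is $aa'-\frac12\sum o_io_i'$, and we have:
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccccc}
B & x & y & r & u & s & z & F_i\\ \hline
\text{class} & (1;1,0,2) & (1;1,1,0) & (1;0,1,1) & (1;2,0,0) & (1;0,2,0) & (2;2,2,1) & \\
B^2 & -\frac32 & 0 & 0 & -1 & -1 & -\frac12 & -\frac12\\
M_k\cdot B & \frac{3-k}2 & 1 & 1 & 1 & 1 & \frac{5-k}2 & \frac{k-1}2
\end{array}
$$
The table and \eqref{eq:316gen} give (S3). The minimal resolution of $Y$ is a weak del Pezzo surface, obtained by blowing up six points, three of them infinitely near. Its negative curves are exceptional curves, lines through at least two of these points, and conics through at least five. Hence the negative curves on $Y$ are $F_1,F_2,F_3,x,u,s,z$.

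\subsection{The points of the line $x=0$ are good}
We take $Z=\PP^2$ and $C=x$, so that $e=k-t$. Let $P_4=(0:1:1)=x\cap s$.

\begin{lemma}\label{lem:316poly}
Equality holds in \eqref{eq:vol}, and the fixed part on $x$ is $n_1P_1+n_3P_3+n_4P_4$, where
$$n_1=\tfrac12(k-1-t)_+,\qquad n_3=(k-1-2t)_+,\qquad n_4=(t-1)_+.$$
For the flag $(x,P_1)$, the polygon $\Delta_k$ is the slice $t+b+c=k$ of
$$\Pi=\{(t,b,c)\in\mathbb{R}_{\geq0}^3:\ t\leq2,\ b\leq2,\ b-t\leq1,\ c-b\leq1,\ t-c\leq1\}.$$
In particular $k_{\max}=7$.
\end{lemma}
\begin{proof}
Write $D=tx+D'$. Then $\ord_{F_1}D'\geq k-1-t$ and $\ord_{F_3}D'\geq k-1-2t$, which gives the lower bounds $n_1$ and $n_3$. Applying (F1) to $s$ on $Y$ gives $n_4$. Intersecting with the nef curve $y$ gives $t\leq2$. For $0\leq t\leq2$, the conditions $n_1\leq b\leq k-t-n_3-n_4$ are exactly the inequalities of $\Pi$. The volume of $\Pi$ is the integral of $b+1-(t-1)_+$ over $\{0\leq t,b\leq2,\ b\leq t+1\}$, which equals $\frac{20}3-1=\frac{17}{3}$. Now apply (F2).
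\end{proof}

\begin{lemma}\label{lem:316bar}
The barycenter of the slice satisfies $\bar t\leq k/3$, $\bar b\leq k/3$ and $\bar c-(\bar t-1)_+\leq k/3$. These inequalities are strict for $k>6$.
\end{lemma}
\begin{proof}
For $k\leq3$ the conditions $t,b\leq2$ follow from the others. The slice is then invariant under cyclic permutations, so $\bar t=\bar b=\bar c=k/3$.

Let $k\geq3$. Put $\theta=(k-3)/3$, $t'=t-k/3$, $b'=b-k/3$ and $\zeta=t-c=2t'+b'$. It suffices to show
$$\overline{t'}\leq0,\qquad\overline{b'}\leq0,\qquad\bar\zeta\geq-\theta.$$
In the coordinates $(t',b')$, the slice is the part of the triangle with vertices $(1,-1),(0,1),(-1,0)$ on which $t',b'\leq1-\theta$.

Suppose $\theta\leq\frac23$. Then two non-overlapping corners are cut off. Each has relative area $\theta^2/2$, and their centroids are $(1-\frac{2\theta}3,-1+\frac{5\theta}6)$ and $(-\frac\theta6,1-\frac{2\theta}3)$. Thus
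$$(\overline{t'},\overline{b'})=-\frac{\theta^2}{2(1-\theta^2)}\Big(1-\frac{5\theta}6,\ \frac\theta6\Big),\qquad\bar\zeta=-\frac{\theta^2(1-3\theta/4)}{1-\theta^2}.$$
The inequality $\bar\zeta\geq-\theta$ follows from $\theta+\theta^2/4\leq1$.

Suppose $\theta\geq\frac23$. Let $T$ be the triangle with vertices $(1-\theta,1-\theta)$, $(1-\theta,\frac\theta2-1)$ and $(2\theta-3,1-\theta)$. Its centroid $(-\frac13,\frac13-\frac\theta2)$ satisfies the three inequalities, strictly if $\theta>\frac23$. For $\theta\geq1$ the slice equals $T$. For $\frac23\leq\theta\leq1$ it is $T$ minus the triangle with vertices $(2\theta-3,1-\theta)$, $(-1,0)$ and $(-\theta,1-\theta)$. On the removed triangle $b'\geq0$ and $\zeta\leq-\theta$, so the last two inequalities persist. The first follows from (F3), since $t'$ has range $[-1,1-\theta]$ on the slice.
\end{proof}

\begin{lemma}\label{lem:316line}
All points of the line $x\subset\PP^2$ are good. Hence $S_Y(C)<1$ for every curve $C\subset\PP^2$.
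\end{lemma}
\begin{proof}
We apply Lemma \ref{lem:AZ}, using $\av{k}=3$. Lemma \ref{lem:316bar} gives $\av{\bar t}<1$, and $\av{\bar b}<1$ at $P_1$. For the flag at $P_3$, the fiber $[n_3,k-t-n_1-n_4]$ is the range of $c-n_4$. The mean of $c-n_4$ is at most $\bar c-(\bar t-1)_+$ by convexity, so Lemma \ref{lem:316bar} applies again.

At $P_4$ we use $n_4\leq t/2$ and $n_1+n_3\geq k-1-3t/2$. By \eqref{eq:mid} these give $\mu\leq(1+t)/2$, so $\av{\bar\mu}<1$. At any other point of the line, $\mu=\ell/2$ is no larger than at $P_4$. The last assertion holds because every curve meets the line.
\end{proof}

\subsection{The threefold No.~3.16 admits a soliton}

\begin{theorem}\label{thm:316}
The Fano threefold No.~3.16 admits a $g$-soliton for every admissible weight $g$. In particular, it admits a K\"ahler-Ricci soliton.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:316line}, it remains to treat the points $q\in Y$ outside $x\cup F_1\cup F_3$. Among these, the only points on two negative curves are $s\cap u$, $s\cap F_2$ and $z\cap F_2$. There is one singular point, which lies on $F_2$. Note that $2x+2z+s\in|M_7|$.

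\emph{Case 1: $q=s\cap u$ or $q=s\cap F_2$.} Take $C=s$, so $e=1+t$. The class $(2;2,0,1)$ is that of an irreducible conic with positive square. Intersecting with it gives $t\leq(k+3)/4$. By (F1), $\nu_x\geq(2t+k-3)/3$. Since $x\cdot s=1$, we get
$$b\leq1+t-\frac{2t+k-3}{3}\leq\frac{9-k}4,$$
and Lemma \ref{lem:easy}(2) applies. In particular $S_Y(F_2)<1$.

\emph{Case 2: $q=z\cap F_2$.} Take $C=z$, so $e=(5-k+t)/2$. We have $F_1\cdot z=1$ and $\nu_{F_1}\geq(2t-k+1)_+\geq(2t-k+1)/4$. Hence $b\leq e-\nu_{F_1}\leq(9-k)/4$, and Lemma \ref{lem:easy}(2) applies.

\emph{Case 3: $q$ is the singular point on $F_2$.} Take $C=y$, so $i_q=2$ and $e=1$. The negative curves meeting $y$ are $F_2$, $F_1$ and $x$. Each has intersection number $\frac12$ with $y$, and only $F_2$ passes through $q$. Thus
$$\mu=1+\tfrac12(\nu_{F_2}-\nu_{F_1}-\nu_x).$$
Neither $\{F_2,s\}$ nor $\{F_2,z\}$ is negative definite. So if $\nu_{F_2}>0$, then no other component of the negative part meets $F_2$, and $\nu_{F_2}=t+1-k\leq\nu_{F_1}$ by (F1). Hence $\mu\leq1$. The inequality is strict for $k>3$, where $\nu_x>0$. So Lemma \ref{lem:AZ} applies.

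\emph{Case 4: all other $q$.} We use Lemma \ref{lem:easy}(1). If $q$ lies on a negative curve, let $C$ be that curve. Then $-K_Y\cdot C=1$ and $C^2\geq-1$. Otherwise let $C$ be the line through $P_2$ and $q$. Either $C\in\{y,r\}$, with $-K_Y\cdot C=1$ and $C^2=0$, or $C$ has class $(1;0,1,0)$, with $-K_Y\cdot C=2$ and $C^2=\frac12$.

Only finitely many constants $\varepsilon$ have occurred, so Lemma \ref{lem:criterion} completes the proof.
\end{proof}

\section{Family No.~2.26 of Fano threefolds}

The threefold $V_5\subset\PP^6$ is cut out by the five quadrics (see \cite{MU})
\begin{gather*}
x_0x_4-4x_1x_3+3x_2^2,\qquad x_0x_5-3x_1x_4+2x_2x_3,\qquad x_0x_6-9x_2x_4+8x_3^2,\\
x_1x_6-3x_2x_5+2x_3x_4,\qquad x_2x_6-4x_3x_5+3x_4^2.
\end{gather*}
Let $\mathbb{T}$ act on $x_i$ with weight $i$. The line $\{x_2=\dots=x_6=0\}$ is invariant under a Borel subgroup of $\Aut(V_5)=\mathrm{PGL}_2(\mathbb{C})$, and its blow-up is $X=X^b$. It has degree $34$. Over $x_0=1$, the functions $x=x_1$, $r=x_3/x_2$ and $y=x_2$ give a chart $U\cong\mathbb{A}^3$ with weights $(1,1,2)$. So $d=4$, and $P=\PP(1,1,2)$ has coordinates $(x:r:y)$. Put
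$$f=4xr-3y,\qquad h=3xf-2yr,\qquad j=9f-8r^2,\qquad z=2xh+yf=24x^3r-18x^2y-3y^2.$$
These polynomials are irreducible. The class $-K_X$ is the sum of two base point free classes, given by all hyperplanes and by the hyperplanes through the line. On $U$ their sections are spanned by
\begin{equation}\label{eq:226gen}
\{1,\,x,\,y,\,yr,\,yf,\,yh,\,y^2j\},\qquad\{1,\,r,\,f,\,h,\,yj\}.
\end{equation}
Let $Y\to P$ be the blow-up with weights $(1,3)$ at $P_1=(1:0:0)$ in the local coordinates $(y,h)$, and at $P_2=(0:1:0)$ in the local coordinates $(x,y)$. On classes $(a;o_1,o_2)$ the intersection form is $\frac12aa'-\frac13\sum o_io_i'$. Using $3xf=h+2yr$ and $xj=3h-2rf$, we find:
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccccc}
B & x & r & y & f & h & j & z & F_i\\ \hline
\text{class} & (1;0,1) & (1;1,0) & (2;1,3) & (2;2,1) & (3;3,2) & (2;3,0) & (4;3,3) & \\
B^2 & \frac16 & \frac16 & -\frac43 & \frac13 & \frac16 & -1 & 2 & -\frac13\\
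M_k\cdot B & \frac{k+2}6 & \frac{k+2}6 & \frac{4-k}3 & 1 & \frac{10-k}6 & 1 & 2 & \frac{k-1}3
\end{array}
$$
The table and \eqref{eq:226gen} give (S3). The nef classes $M_1,r,h,x$ are orthogonal to the pairs $\{F_1,F_2\}$, $\{F_2,j\}$, $\{j,y\}$, $\{y,F_1\}$ respectively. So they span the dual of the cone spanned by $F_1,F_2,j,y$. Every other irreducible curve lies in this dual cone and is therefore nef. Hence the negative curves on $Y$ are $F_1,F_2,j,y$.

\subsection{The point $P_1$ is good}
We take $Z=P$, and let $C=G$ be the exceptional curve of the ordinary blow-up of $P_1$. Then $A_P(G)=2$ and $e=t$. Let $p_y,p_r,p_h\in G$ be the three distinct tangent directions of $y,r,h$.

\begin{lemma}\label{lem:226poly}
Equality holds in \eqref{eq:vol}, we have $k_{\max}=10$, and the fixed part on $G$ is $n_yp_y+n_rp_r+n_hp_h$, where
$$n_y=\max\{0,\tfrac{t-1}2,t-2\},\qquad n_r=(2t-k)_+,\qquad n_h=\tfrac12(k-1-t)_+.$$
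For the flag $(G,p_y)$ and the constant weight, the mean of $b$ is $1$ and the mean of $k$ is $\frac{311}{68}>4$.
\end{lemma}
\begin{proof}
Let $D\in|M_k|$ have multiplicity $t$ at $P_1$. A monomial $y^{t-l}h^l$ in its leading form satisfies $t+2l\geq k-1$, which gives the lower bound $n_h$. If $D$ contains $r$ with coefficient $a$, then intersecting $D-ar$ with $r$ gives $(k-a)/2\geq t-a$. This yields $n_r$. Next write $D=ay+a'j+D''$ with $y,j\not\subset D''$. Intersecting $D''$ with $y$ at $P_1$ and $P_2$, and with $j$ at $P_1$, gives
$$k-2a-2a'\geq(t-a-a')+(k-1-3a),\qquad k-2a-2a'\geq k-1-a-3a'.$$
That is, $2a\geq t-1+a'$ and $a'\geq a-1$. This yields $n_y$.

In the unimodular coordinates $a_1=k-t-b$, $a_2=t-b$ and $b$, the region $n_y\leq b\leq t-n_r-n_h$ becomes
$$\{(a_1,a_2,b)\in\mathbb{R}^3_{\geq0}:\ a_2\leq2,\ a_2-b\leq1,\ b-a_1\leq1,\ a_1+b-2a_2\leq1\}.$$
Its section at height $b\in[0,1]$ is the trapezoid $0\leq a_2\leq1+b$, $0\leq a_1\leq1-b+2a_2$, of area $2(1+b)$. Its section at height $b\in[1,3]$ is the triangle $a_2\leq2$, $b-1\leq a_1\leq1-b+2a_2$, of area $(3-b)^2$. Integrating, we find that the volume is $3+\frac83=\frac{17}3$ and the barycenter is $\frac1{136}(183,167,136)$. The lemma follows from (F2) and $k=a_1+a_2+2b$.
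\end{proof}

In particular, the constant weight is not admissible, and the admissible weight $e^{-\lambda k}$ has $\lambda>0$. \emph{For the rest of this section we assume that $g$ is non-increasing.}

\begin{lemma}\label{lem:P1}
The point $P_1$ is good.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:226poly},
$$\ell=\min\{t,k-t\}-\tfrac12(t-1)_+-\tfrac12(k-t-1)_+-\tfrac12(t-3)_+.$$
Apart from its last term, this expression is symmetric under $t\mapsto k-t$. So at least half of the area of $\Delta_k$ lies in $\{t\leq k/2\}$. Also $\bar t\leq k/2$, strictly for $k>4$. Thus $\av{\bar t}<2=A_P(G)$. By Lemma \ref{lem:AZ}, it remains to prove $\av{\bar b}<1$ at each point of $G$. It suffices to treat $p_h,p_r,p_y$, since elsewhere $\mu=\ell/2$ is no larger.

At $p_h$ we use $n_h-n_y\leq\frac12(k-2t)_+$. By \eqref{eq:mid}, $\mu\leq k/4$ for $t\leq k/2$, and $\mu\leq(k-t)/2<k/4$ for $t>k/2$. Since $\av{k}=4$, we get $\av{\bar b}<1$.

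At $p_r$ we use $n_y+n_h\geq k/2-1$, which gives $\mu\leq\frac12(t-k/2+1+n_r)$. Together with $\ell>0$ it also gives $n_r<2$. As $n_r$ vanishes on at least half of $\Delta_k$, its mean is less than $1$. So $\bar b<1$.

At $p_y$ put $m(k)=\int_{\Delta_k}(b-1)$. We claim that $m$ changes sign exactly once on $(0,10)$, from negative to positive. The horizontal section of $\Delta_k$ at height $b\geq0$ is
$$\max\{b,\tfrac{2b+k-1}3\}\leq t\leq\min\{2b+1,\ b+2,\ k-b,\ k+1-2b\}.$$
Hence $\frac{k-4}4\leq b\leq\frac{k+2}4$ on $\Delta_k$. For $k<4$ the polygon meets $\{b=0\}$, so $m(k)<0$ by (F3). For $k>8$ we have $b>1$, so $m(k)>0$. For $k=4+\alpha$ with $0\leq\alpha\leq4$, the width of $\Delta_k$ at height $b$ is
$$\tfrac43\big(b-\tfrac\alpha4\big)_+-(b-1)_+-3\big(b-1-\tfrac\alpha3\big)_++\tfrac83\big(b-\tfrac32-\tfrac\alpha4\big)_+.$$
Integrating by parts twice gives
$$6m(k)=\tfrac43\big(\tfrac\alpha4-1\big)^3-3\big(\tfrac\alpha3\big)^3+\tfrac83\big(\tfrac12+\tfrac\alpha4\big)^3=-1+\tfrac32\alpha-\tfrac7{144}\alpha^3.$$
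This is concave on $[0,4]$, negative at $0$ and positive at $4$, which proves the claim.

Let $k_0$ be the point where $m$ changes sign. Lemma \ref{lem:226poly} says that $\int m\dif k=0$. Since $g$ is non-increasing and not constant,
$$\int m(k)g(k)\dif k=\int m(k)\big(g(k)-g(k_0)\big)\dif k<0.$$
This is the inequality $\av{\bar b}<1$.
\end{proof}

\subsection{The singular point on $F_2$ is good}
Near this point, $Y$ is the quotient by $\mathbb{Z}/3$ of the plane with coordinates $(\sigma,\tau)$, where $r=1$, $x=\sigma\tau$ and $y=\tau^3$. The blow-up of the origin descends to a blow-up $Z'\to Y$. Its exceptional curve $\Gamma$ satisfies $A_Y(\Gamma)=2$ and $\Gamma^2=-\frac13$. The points $p_\sigma=\{\sigma=0\}$ and $p_\tau=\{\tau=0\}$ of $\Gamma$ have $i_q=3$, and $Z'$ is smooth at the other points of $\Gamma$.

\begin{lemma}\label{lem:Gamma}
The singular point of $Y$ on $F_2$ is good.
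\end{lemma}
\begin{proof}
In the $(\sigma,\tau)$-plane, the tangent cones of $F_2,h,x,z$ are given by $\tau$, $\tau$, $\sigma$ and $8\sigma^3-\tau^3$. On $Z'$ these curves have self-intersections $-\frac23,-\frac16,-\frac16,-1$, and their intersection numbers with $\Gamma$ are $\frac13,\frac13,\frac13,1$. By (F1), their coefficients in the negative part of $M_k-t\Gamma$ are at least
$$\nu_F=\tfrac12(t+1-k)_+,\quad\nu_h=(2t+k-10)_+,\quad\nu_x=(2t-k-2)_+,\quad\nu_z=(t-2)_+.$$
Since $e=t/3$, we get $3\ell\leq t-\nu_F-\nu_h-\nu_x-3\nu_z$. The integral in $k$ of the positive part of the right-hand side is
$$9t-\tfrac32t^2\ \text{ for }t\in[0,1],\qquad12t-3t^2-\tfrac32\ \text{ for }t\in[1,2],\qquad\tfrac{21}2(3-t)^2\ \text{ for }t\in[2,3],$$
and it is zero for $t\geq3$. The total integral is $4+\frac{19}2+\frac72=17$. By (F2), these bounds account for the entire fixed part. From $\ell\geq0$ we also get $t\leq k+1$ and $3t\leq k+5$.

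For $1<k<10$, the range of $t$ starts at $0$ and lies in $[0,3]$, so $\bar t\leq2$ by (F3). For $k<1$ we have $t<2$. Thus $\av{\bar t}<2=A_Y(\Gamma)$. We now check that $\av{\bar b}<1$ at each point of $\Gamma$.

At a smooth point of $Z'$ we have $b\leq t/3$. At $p_\sigma$, the inequality $3t\leq k+5$ gives $\nu_x\leq\nu_F$, so $\mu\leq t/2$. In both cases $\av{\bar b}<1$.

At $p_\tau$ the polygon is $\nu_F+\nu_h\leq b\leq t-\nu_x-3\nu_z$. Its section at height $b\geq0$ is
$$b\leq t\leq\min\Big\{2b+k-1,\ \tfrac{b+10-k}2,\ \tfrac{2b+19-k}5,\ 3-\tfrac b2,\ k+2-b,\ \tfrac{k+8-b}4\Big\}.$$
So its width is $\min\{k-1+b,W(b)\}_+$, where $W$ is strictly decreasing and $W(b)\leq\min\{k+2-2b,\,3-\frac32b\}$. The width vanishes for $b\geq2$. For $0<\delta\leq1$ we have
$$W(1+\delta)<\min\{k-\delta,\,W(1-\delta)\},$$
so the width at $1+\delta$ is smaller than the width at $1-\delta$, unless both vanish. Hence $\bar b<1$, and Lemma \ref{lem:AZ} applies.
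\end{proof}

\subsection{The special member of family No.~2.26 admits a soliton}

\begin{theorem}\label{thm:226}
The threefold $X^b$ admits a $g$-soliton for every non-increasing admissible weight $g$. In particular, it admits a K\"ahler-Ricci soliton.
\end{theorem}
\begin{proof}
Lemma \ref{lem:P1} covers all points of $F_1$ and gives $S_Y(y)<1$. Take $C=y\subset Y$, so that $e=(4-k+4t)/3$. Intersecting with the nef curve $r$ gives $t\leq(k+2)/4\leq3$. The pair $\{j,F_1\}$ is not negative definite and $j\cdot F_2=0$, so $\nu_j=(t-1)_+$.

At $q=y\cap j$ we use $(t-1)_+\leq2t/3$. It gives $\mu\leq\frac12(e+\nu_j)\leq t+(4-k)/6$. Hence $\av{\bar b}\leq S_Y(y)<1$, and $q$ is good.

At $q=y\cap F_2$ we have
$$b\leq e-(t-1)=\frac{7-k+t}3\leq\frac{10-k}4.$$
Since $3y+2j\in|M_{10}|$, Lemma \ref{lem:easy}(2) shows that $q$ is good. In particular $S_Y(F_2)<1$.

The singular point on $F_2$ is good by Lemma \ref{lem:Gamma}. The remaining points of $y$ and $F_2$ are good by Lemma \ref{lem:easy}(1), because $(-K_Y\cdot C,C^2)$ equals $(0,-\frac43)$ for $C=y$ and $(1,-\frac13)$ for $C=F_2$. So all points of $Y$ over $y\subset P$ are good, and therefore $S_Y(C)<1$ for every curve $C\subset P$.

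Let $q$ be any other smooth point of $Y$. If $q\in j$, apply Lemma \ref{lem:easy}(1) to $C=j$. Otherwise apply it to the ruling $C$ of $P$ through $q$. For a ruling, $(-K_Y\cdot C,C^2)$ is $(1,\frac16)$ if $C\in\{x,r\}$ and $(2,\frac12)$ otherwise.

Finally, no negative curve passes through the vertex $q$ of $P$. For the flag $(x,q)$ we have $i_q=2$ and $\mu\leq e$, so $\av{\bar b}\leq1-S_Y(x)/6<1$.

Only finitely many constants $\varepsilon$ have occurred, so Lemma \ref{lem:criterion} completes the proof.
\end{proof}

\begin{remark}
Some restriction on $g$ is necessary in Theorem \ref{thm:226}. Indeed $S(M_k;\ord_y)$ tends to $0$ as $k\to0$ and to $3$ as $k\to10$. An admissible weight concentrated near the two ends of $[0,10]$ therefore has $S_Y(y)$ close to $\frac65$, and the exceptional divisor of $X^b\to V_5$ then destabilizes.
\end{remark}

\section{Proof of Theorem \ref{thm:soliton} and Theorem \ref{thm:main}}

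We will use the following known results on Fano threefolds.
\begin{itemize}
\item[(K1)] The members of No.~2.23 have finite automorphism groups. We have $\dim\Aut(X^a)=1$ and $\dim\Aut(X^b)=2$. The function $\dim\Aut$ is constant on every family other than No.~2.26 and the eleven families in Theorem \ref{thm:main}(3). See \cite[Theorem 1.2 and Appendix A]{CPS}.
\item[(K2)] No member of Nos.~2.23, 2.26 or \eqref{eq:list} is K\"ahler-Einstein, while the general member of each of the other 78 families is. The threefold $X^a$ is K-semistable. See \cite{Fuj,ACC}.
\item[(K3)] In those 78 families, every member with infinite automorphism group is K-semistable. More precisely, it is K\"ahler-Einstein, apart from strictly K-semistable exceptions in Nos.~1.10, 2.21, 2.24, 3.10 and 3.13. See \cite{ACC}.
\end{itemize}
We begin with the classification of solitons.

\begin{proof}[Proof of Theorem \ref{thm:soliton}]
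The Futaki invariant of a soliton vector field $\xi$ is a nonzero multiple of $\int_X|\xi|^2\omega^3$, so (i) implies (ii).

If (ii) holds, then $\Aut(X)$ is infinite and $X$ is not K-semistable. By (K1), (K2) and (K3), this excludes No.~2.23, the threefold $X^a$ and the 78 families. So (iii) holds.

Assume (iii). For No.~3.16 and $X^b$, a soliton exists by Theorems \ref{thm:316} and \ref{thm:226}. For the members of Nos.~2.28 and 3.14, it exists by \cite[Theorem 1.1]{MW23}. Each of the other 22 families in \eqref{eq:list} consists of a single threefold. A soliton exists by \cite[Theorem 6.2]{IS} on Nos.~3.21 and 4.5, by \cite{CS} on Nos.~2.30, 2.31, 3.18, 3.22, 3.23, 3.24 and 4.8, and by \cite{WZ04} on the remaining thirteen, which are toric. By (K2), none of these solitons is K\"ahler-Einstein.
\end{proof}

We can now determine the type of the flow.

\begin{proof}[Proof of Theorem \ref{thm:main}]
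In cases (1) and (2), $X$ admits a soliton, by Theorem \ref{thm:soliton} in the second case. The flow then converges smoothly \cite{TZ07,TZZZ,DS}, so it is of type I. In case (3), $X$ is K-semistable because K-semistability is open \cite{BLX}. Its K-polystable degeneration is unique \cite{LWX}, so $X_\infty$ is the given smooth central fiber. Again the flow is of type I.

Conversely, suppose that the flow is of type I. As in \cite{MT}, the limit $X_\infty$ is then a smooth member of the family of $X$, and it admits a soliton. If $X_\infty\cong X$, then (1) or (2) holds by Theorem \ref{thm:soliton}.

Otherwise $X_\infty$ lies in the boundary of the orbit of $X$ in a Hilbert scheme, so $\dim\Aut(X_\infty)>\dim\Aut(X)$. By (K1), either $X=X^a$ and $X_\infty=X^b$, or $X$ belongs to one of the eleven families. The first alternative is impossible, since $X^a$ is K-semistable and so its limit is K\"ahler-Einstein, whereas $X^b$ is not. In the second alternative, the soliton on $X_\infty$ is K\"ahler-Einstein by Theorem \ref{thm:soliton}. Then $X$ is K-semistable by openness, and $X_\infty$ is its K-polystable degeneration. So (3) holds.

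A K-unstable threefold satisfies neither (1) nor (3), and (2) is equivalent to the nonvanishing of the Futaki invariant by Theorem \ref{thm:soliton}. This proves (a). Assertions (b) and (c) follow by comparing (1), (2) and (3) with (K2).
\end{proof}

\begin{remark}
The threefold $X^a$ is an arbitrarily small deformation of $X^b$. Hence having a flow of type I is not an open condition in smooth families of Fano threefolds.
\end{remark}

\begin{remark}
The implication from (ii) to (i) in Theorem \ref{thm:soliton} does not extend to all dimensions. Let $X$ belong to No.~2.23. Then $X\times\mathrm{Bl}_p\PP^2$ has nonzero Futaki invariant. The flow of a product metric on it is of type II by \cite{MT}, so it admits no soliton.
\end{remark}

\end{document}
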